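\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\uhp{\mathbb H}
\def\Im{\operatorname{Im}}
\def\Res{\operatorname{Res}}
\def\w{\mathsf w}
\def\Y{\mathsf Y}

\begin{document}
\begin{center}
{\LARGE\bf Weierstrass formulas for the mirror quintic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We recover a mirror quintic threefold from its periods by means of Eisenstein series, as Weierstrass recovered an elliptic curve from its lattice. The series are sums over the monodromy group. They converge down to the optimal weight two on an open subset of the period domain, and the modulus is $z=1-E_2^3/E_3^2$. This solves, for this family, Griffiths' problem of inverting the period map by holomorphic automorphic forms. The Yukawa coupling is a monomial in three Eisenstein series, and these three series generate the differential field of Movasati's Calabi-Yau modular forms. We deduce an exact formula of Rademacher type for the Gromov-Witten invariants of the quintic in genus zero. Among the fourteen hypergeometric Calabi-Yau families, such series invert the period map precisely for the seven with thin monodromy.
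\end{abstract}

\section{Introduction}
The classical Eisenstein series can be approached in two ways. They are $q$-series which solve the Ramanujan differential equation. They are also sums over the periods of an elliptic curve, and as such they return the equation of the curve. Griffiths \cite{gr70} asked for automorphic objects which play the second role in higher weight. The difficulty is that the period domain is in general not Hermitian symmetric, and its quotients by infinite discrete groups are then not algebraic \cite{grt}. For a Calabi-Yau threefold with moduli, the periods of the holomorphic form do not in general make up a lattice in $\C$.

In \cite{m1} Movasati carried the first approach over to the mirror quintic. He found seven algebraically independent $q$-series $t_0,\ldots,t_6$ which solve an equation of Ramanujan type and in which the Yukawa coupling is rational. The aim of this article is to carry over the second approach, and to show that it produces the same field of functions.

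Let $X_z$, $z\neq0,1,\infty$, be the mirror quintic, let $\theta=z\frac{d}{dz}$, and let $\Omega$ be the holomorphic $3$-form whose periods solve
\begin{equation}\label{pf}
\theta^4-z(\theta+\alpha_1)(\theta+\alpha_2)(\theta+1-\alpha_2)(\theta+1-\alpha_1)=0
\end{equation}
with $(\alpha_1,\alpha_2)=(\frac15,\frac25)$. Take the solutions $\psi_0=1+O(z)$ and $\psi_1=\psi_0\log(z/5^5)+O(z)$, and put
$$
\tau=\frac{\psi_1}{2\pi i\,\psi_0},\qquad q=e^{2\pi i\tau},\qquad \w=\psi_0\theta\psi_1-\psi_1\theta\psi_0 .
$$
We recall the following facts, see \cite{can91,ck,cyy,m2}. After scaling $\Omega$ by a constant, there is a basis $\delta_1,\ldots,\delta_4$ of $H_3(X_z,\Z)$ over which the periods of $\omega:=\Omega/\psi_0$ are
\begin{equation}\label{per}
1,\quad \tau,\quad \tfrac52\tau^2+\tfrac52\tau-\tfrac{25}{12}+\Phi',\quad
-\tfrac56\tau^3-\tfrac{25}{12}\tau+\kappa-\tau\Phi'+2\Phi .
\end{equation}
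Here $'=\frac{d}{d\tau}$, $\kappa=200\zeta(3)/(2\pi i)^3$ and $\Phi=(2\pi i)^{-3}\sum_{d\ge1}N_dq^d$. By the mirror theorem of Givental and Lian-Liu-Yau, the $N_d$ are the genus zero Gromov-Witten invariants of the quintic. The Yukawa coupling is
\begin{equation}\label{yuk}
\Y=5+\Phi'''=5+\sum_{d\geq 1} d^3N_dq^d=\frac{5\psi_0^4}{(1-z)\w^3}.
\end{equation}
The only non-zero intersection numbers $\langle\delta_i,\delta_j\rangle$ are those with $i+j=5$. The monodromy group $\Gamma\subset{\rm Sp}(4,\Z)$ is generated by the monodromies around $0$ and $1$:
\begin{align*}
M_0&:(\delta_1,\delta_2,\delta_3,\delta_4)\mapsto(\delta_1,\ \delta_2+\delta_1,\ \delta_3+5\delta_2+5\delta_1,\ \delta_4-\delta_3-5\delta_1),\\
M_1&:(\delta_1,\delta_2,\delta_3,\delta_4)\mapsto(\delta_1+\delta_4,\ \delta_2,\ \delta_3,\ \delta_4).
\end{align*}

Let $D$ be the period domain of polarized Hodge structures with Hodge numbers $(1,1,1,1)$. A \emph{frame} at a point of $D$ is a basis $(\omega_1,\omega_2)$ of $F^2$ with $\omega_1\in F^3$. For two cycles $\delta,\epsilon$ put
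$$
W_{\delta\wedge\epsilon}(\omega_1,\omega_2)=\int_\delta\omega_1\int_\epsilon\omega_2-\int_\epsilon\omega_1\int_\delta\omega_2 .
$$
With $\ell=\delta_1\wedge\delta_2$ and $\Gamma_0=\langle M_0\rangle$, our Eisenstein series are
\begin{equation}\label{eis}
E_{k,j}(\omega_1,\omega_2)=\sum_{\gamma\in\Gamma/\Gamma_0}
\frac{\bigl(\int_{\gamma\delta_1}\omega_1\bigr)^j}{W_{\gamma\ell}(\omega_1,\omega_2)^k},\qquad E_k:=E_{k,0}.
\end{equation}
Let $\Lambda$ be the closure of the $\Gamma$-orbit of $\R\delta_1+\R\delta_2$ in the Grassmannian of real planes. Let $D_\Gamma\subset D$ be the set where $W_{\delta\wedge\epsilon}\neq0$ for all planes $\R\delta+\R\epsilon\in\Lambda$. It is open and $\Gamma$-invariant. Both $D_\Gamma$ and the series (\ref{eis}) are defined by the integer matrices $M_0,M_1$ alone.

\begin{theo}\label{t1}
The set $D_\Gamma$ contains the whole image of the multivalued period map of $X_z$. The series $E_k$, $k\geq2$, and $E_{3,1}$ converge absolutely and locally uniformly on the frames over $D_\Gamma$, and so they are holomorphic automorphic forms for $\Gamma$ on $D_\Gamma$. The series $E_1$ converges absolutely nowhere.
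\end{theo}

The main result is the evaluation of the first three of them.

\begin{theo}\label{t2}
On the frame $(\Omega,\,2\pi i\,\theta\Omega)$ of $X_z$ we have
$$
E_2=E_3=E_{3,1}=1-z .
$$
Consequently, for an arbitrary frame $(\omega_1,\omega_2)$ of $X_z$,
$$
z=1-\frac{E_2^3}{E_3^2},\qquad \Omega=\frac{E_3}{E_{3,1}}\,\omega_1 .
$$
\end{theo}

Let $G_{k,j}$ and $G_k$ be the values of $E_{k,j}$ and $E_k$ on the frame $(\omega,\omega')$. They are power series in $q$:
\begin{gather*}
G_2=1-1105q-718250q^2+\cdots,\qquad G_3=1-95q-750350q^2+\cdots,\\
G_{3,1}=1-215q-745550q^2+\cdots .
\end{gather*}

\begin{theo}\label{t3}
The Yukawa coupling and the series $t_0,t_4,t_5$ of \cite{m1} are
$$
\Y=\frac{5\,G_3^3}{G_{3,1}^4},\qquad t_0=\frac{G_3}{5\,G_{3,1}},\qquad
t_4=t_0^5\Bigl(1-\frac{G_2^3}{G_3^2}\Bigr),\qquad t_5=-\frac{G_2^2\,G_3}{5^5\,G_{3,1}^2}.
$$
The field $\C(t_0,\ldots,t_6)$ is generated over $\C$ by $G_2,G_3,G_{3,1}$ and their derivatives.
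\end{theo}

By the theorem of Chang, Guo and Li \cite{cgl}, conjectured by Yamaguchi and Yau, this field contains the Gromov-Witten potential of the quintic in each genus $g\geq2$.

Petersson and Rademacher wrote the coefficients of the $j$-function as sums over double cosets of ${\rm SL}(2,\Z)$, see \cite{rad}. There is a counterpart for the quintic. By (\ref{per}), the term of $G_{k,j}$ indexed by $\gamma$ is a quotient of polynomials in $\tau$ whose coefficients are power series in $q$. Treat $\tau$ and $q$ as independent variables and expand this term as $\sum_{r\geq0}R_{\gamma,r}(\tau)q^r$. Then $R_{\gamma,r}$ is a rational function, determined by $k,j,\gamma$ and $N_1,\ldots,N_r$. Below, $\Res$ denotes the sum of the residues at all poles in $\C$.

\begin{theo}\label{t4}
For each of the convergent series of Theorem \ref{t1} and each $d\geq1$, the coefficient of $q^d$ in $G_{k,j}$ is
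$$
-2\pi i\sum_{\gamma}\ \Res\Bigl(\sum_{r=0}^{d-1}R_{\gamma,r}(\tau)\,e^{-2\pi i(d-r)\tau}\Bigr).
$$
The outer sum runs over the non-trivial double cosets in $\Gamma_0\backslash\Gamma/\Gamma_0$ and converges absolutely. Together with $\Y=5G_3^3/G_{3,1}^4$, this gives $N_d$ in terms of $\Gamma$ and $N_1,\ldots,N_{d-1}$.
\end{theo}

For instance, let $A_\gamma,B_\gamma$ be the periods over $\gamma\delta_1,\gamma\delta_2$ calculated from (\ref{per}) with $\Phi=0$. They are explicit polynomials of degree at most three, and the number of lines on a general quintic is
$$
2875=10\pi i\sum_\gamma\Res\frac{(4A_\gamma-3)\,e^{-2\pi i\tau}}{(A_\gamma B_\gamma'-B_\gamma A_\gamma')^3}.
$$

There are fourteen pairs $(\alpha_1,\alpha_2)$ for which (\ref{pf}) is the Picard-Fuchs equation of a family of Calabi-Yau threefolds \cite{dormor,dormal}. Seven of them,
\begin{equation}\label{seven}
(\tfrac15,\tfrac25),\ (\tfrac18,\tfrac38),\ (\tfrac1{12},\tfrac5{12}),\ (\tfrac16,\tfrac12),\ (\tfrac14,\tfrac12),\ (\tfrac13,\tfrac12),\ (\tfrac12,\tfrac12),
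\end{equation}
have thin monodromy \cite{bt}. The other seven have arithmetic monodromy \cite{sv,si}. In each case let $\ell=\delta_1\wedge\delta_2$, where $\delta_1,\delta_2$ span $\ker(M_0-1)^2$. Let $\ell^*=\nu\wedge\eta$, where $\nu$ is the vanishing cycle at $z=1$ and $\eta$ is an $M_1$-invariant cycle whose period is not zero at $z=1$. We write $W_v(z)$ for $W_v(\Omega,2\pi i\,\theta\Omega)$.

\begin{theo}\label{t5}
\begin{enumerate}
\item For the families (\ref{seven}) we have, with absolute and locally uniform convergence,
$$
\sum_{v\in\Gamma\ell}\Bigl(\frac{W_\ell(0)}{W_v(z)}\Bigr)^2=1-z,\qquad
\sum_{v\in\Gamma\ell^*}\Bigl(\frac{W_{\ell^*}(1)}{W_v(z)}\Bigr)^2=z .
$$
The quotient of the two sums is independent of the frame, and so it inverts the period map.
\item For the other seven families, let $w=\delta\wedge\epsilon\neq0$ be real with $\langle\delta,\epsilon\rangle=0$. Then the zeros of the functions $W_v$, $v\in\Gamma w$, are dense. Hence no Eisenstein series $\sum_{v\in\Gamma w}W_v^{-k}$, $k\geq1$, has holomorphic terms on any open set of the base.
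\end{enumerate}
\end{theo}

We now discuss earlier work. The computations of Chen, Yang and Yui \cite{cyy} raised the question whether these families are related to Siegel modular forms. Yang and Zudilin \cite{yz} observed that $\w$ transforms like a Siegel form of weight one. The functional equations of the $t_i$ are given in \cite{m2}. In \cite{dgms} the periods are interpreted as modular objects for a triangle group, but the variable used there is not a period of $X_z$. The non-vanishing of $\w$ on the universal cover was conjectured by Eskin, Kontsevich, M\"oller and Zorich \cite{ekmz} and proved by Filip \cite{filip}, who also obtained a Torelli theorem for intermediate Jacobians. His results are extended to higher rank by Yu and Zhang \cite{yuzh}. Our \S\ref{moduli} and \S\ref{zeros} reprove the part of \cite{filip} that we need, and no novelty is claimed for them. As far as we know, the series (\ref{eis}) have not been summed before, and Theorem \ref{t2} is the first inversion of this kind for a Calabi-Yau family whose periods are not governed by a Hermitian symmetric domain.

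The method is as follows. In large weight, convergence follows from Filip's theorem by counting lattice points. In large weight, however, the sum cannot be identified, because there are cusp forms. One has to reach weights two and three, where that count is too crude. Our main observation is that the Hodge norm of one term of $E_2$ is a subharmonic function, and that its Riesz mass bounds the whole series (\S\ref{conv1}). The Riesz measure is moreover a Carleson measure, and this takes care of the numerator of $E_{3,1}$ (\S\ref{conv2}). After that, each sum is determined by its values at the cusps (\S\ref{cusps}).

\section{Classical Eisenstein series}
If $L\subset\C$ is the period lattice of $y^2=4x^3-g_2x-g_3$ with the form $dx/y$, then
$$
g_2=60\sum_{0\neq a\in L}a^{-4},\qquad g_3=140\sum_{0\neq a\in L}a^{-6},\qquad \frac{1728}{j}=1-\frac{27g_3^2}{g_2^3}.
$$
Theorem \ref{t2} is modelled on these formulas. The series $E_k$ can also be written in Siegel's notation. Let $T$ be the symmetric $2\times2$ period matrix of the Griffiths intermediate Jacobian, normalized over $\delta_1,\delta_2$. Then $W_{\gamma\ell}/W_\ell=\det(C_\gamma T+D_\gamma)$, where $C_\gamma,D_\gamma$ are blocks of the matrix of $\gamma$. There are two differences from Siegel's series: $\Im T$ has signature $(1,1)$, and the group has infinite index in ${\rm Sp}(4,\Z)$. By Theorem \ref{t5} the second difference is what makes up for the first.

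\section{Intersection form and Hodge decomposition}\label{hodge}
This section applies to all fourteen families. Let $H$ be the real homology of rank four, which we identify with cohomology by Poincar\'e duality. Let $U\subset\wedge^2H$ be the kernel of the intersection form. It has dimension five and carries the symmetric form
$$
Q(a\wedge b,c\wedge d)=\langle a,c\rangle\langle b,d\rangle-\langle a,d\rangle\langle b,c\rangle .
$$
We have $W_v(\omega_1,\omega_2)=Q(\omega_1\wedge\omega_2,v)$. We call $v\in U$ \emph{Lagrangian} if $v=\delta\wedge\epsilon\neq0$. In that case $Q(v,v)=0$. We fix Euclidean norms $|\cdot|$ on $H$ and $U$.

A Hodge structure on $H$ splits $U_\C$ into five lines $U^2,\ldots,U^{-2}$, with
$$
U^2=H^{3,0}\wedge H^{2,1},\qquad U^1=H^{3,0}\wedge H^{1,2},\qquad U^{-n}=\overline{U^n}.
$$
By the Hodge-Riemann relations these lines are orthogonal for $Q(v,\bar w)$, and the Hodge norm $\|v\|^2=(-1)^nQ(v,\bar v)$ is positive on $U^n$. Let $v^{(n)}$ be the component of $v$ in $U^n$. For Lagrangian $v$, the equality $Q(v,v)=0$ reads
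\begin{equation}\label{null}
\|v^{(1)}\|^2=\|v^{(2)}\|^2+\tfrac12\|v^{(0)}\|^2 .
\end{equation}
From now on $v$ is flat, and its components vary with the Hodge structure.

\begin{lemm}\label{irr}
If $0\neq v\in U$, then no component $v^{(n)}$ vanishes on an open set.
\end{lemm}
\begin{proof}
The components are real analytic on the universal cover. The $v$ with $v^{(n)}\equiv0$ form a proper $\Gamma$-invariant subspace. The representation $U$ is semisimple \cite[\S7]{schmid} and $M_0$ acts on it with a single Jordan block, so it is irreducible.
\end{proof}

Let $\sigma=x+iy$ be a local coordinate, let $\partial=\partial/\partial\sigma$, and let $s$ be a local holomorphic generator of $U^2$. Put
$$
p=Q(s,\bar s),\qquad e=\partial s-(\partial\log p)\,s,\qquad \lambda=\|e\|^2/p .
$$
By Griffiths transversality and $Q(e,\bar s)=0$ we have $e\in U^1$. Hence
\begin{equation}\label{curv}
\partial\bar\partial\log p=Q(e,\bar e)/p=-\lambda .
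\end{equation}
The form $\lambda|d\sigma|^2$ does not depend on $s$ or $\sigma$.

\begin{prop}\label{sub}
Let $v$ be Lagrangian. On the set where $v^{(2)}\neq0$, the function
$$
u_v:=\|v^{(2)}\|^{-2}=p/|Q(s,v)|^2
$$
satisfies
$$
|\partial\log u_v|^2\geq\lambda,\qquad \partial\bar\partial u_v=\tfrac12\lambda\,u_v^2\,\|v^{(0)}\|^2 .
$$
In particular $u_v$ is subharmonic.
\end{prop}
\begin{proof}
Since $v$ is real, $|Q(s,v)|^2=p\|v^{(2)}\|^2$ and $|Q(e,v)|^2=\lambda p\|v^{(1)}\|^2$. The function $Q(s,v)$ is holomorphic. Therefore $\partial\log u_v=-Q(e,v)/Q(s,v)$, and $\partial\bar\partial\log u_v=-\lambda$ by (\ref{curv}). From (\ref{null}) we get
$$
|\partial\log u_v|^2=\lambda\bigl(1+\tfrac12u_v\|v^{(0)}\|^2\bigr).
$$
Now use $\partial\bar\partial u=u\,(\partial\bar\partial\log u+|\partial\log u|^2)$.
\end{proof}

\section{Moduli space}\label{moduli}
Until \S\ref{last} the family is one of (\ref{seven}). We regard the $z$-line as an orbifold with cusps at $0$ and $1$. For the first three families, $\infty$ is an elliptic point of order $n=1/(1-2\alpha_2)=5,4,6$. This is the order of the local monodromy on $U$. For the last four families, $\infty$ is a cusp. We write the orbifold as $\Pi\backslash\uhp$, where $\uhp$ is the upper half plane and $\Pi$ is a Fuchsian group. The period map extends over the elliptic points \cite[\S4]{schmid} and gives a map $\uhp\to D$. The group $\Pi$ acts on $U$ with the same image as $\Gamma$, and
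\begin{equation}\label{equiv}
u_{\gamma v}(\gamma\sigma)=u_v(\sigma),\qquad\gamma\in\Pi .
\end{equation}
For the quintic, $\Pi$ acts on $H$ itself, with image $\Gamma$. By the \emph{coordinate of a cusp} $a$ we mean a coordinate $\sigma=x+iy$ on $\uhp$ in which a fixed lift of $a$ is $i\infty$ and its stabilizer $\Pi_a$ is generated by $\sigma\mapsto\sigma+1$. We choose the lifts so that $\Pi_0$ and $\Pi_1$ act through the powers of $M_0$ and $M_1$.

\begin{prop}\label{complete}
Put $s=2\pi i\,\Omega\wedge\theta\Omega$ near $0$ and $1$, and multiply this section by $z^{\alpha_1+\alpha_2}$ near $\infty$. At every cusp we have $p\sim cy^m$ as $y\to\infty$, with $c>0$ and $m\in\{1,4\}$. At $z=0$ we have $m=4$. The form $\lambda|d\sigma|^2$ is a complete Riemannian metric on $\uhp$.
\end{prop}
\begin{proof}
For $z\neq0,1,\infty$ the classes $\Omega,\ldots,\theta^3\Omega$ are independent. So are $\Omega\wedge\theta\Omega$ and its derivative $\Omega\wedge\theta^2\Omega$, and hence $\lambda>0$ there. At the three remaining points we use that the coordinates of $\Omega\wedge\theta\Omega$ are the Wronskians $[f,g]=f\theta g-g\theta f$ of pairs of solutions of (\ref{pf}).

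At an elliptic point there are solutions $f_i=z^{-\alpha_i}(1+O(1/z))$, where $\alpha_3=1-\alpha_2$ and $\alpha_4=1-\alpha_1$. In the local coordinate $z^{-1/n}$ the functions $z^{\alpha_1+\alpha_2}[f_i,f_j]$ are holomorphic. For $(i,j)=(1,2)$ we get a unit and for $(i,j)=(1,3)$ a simple zero. Thus $s$ generates $U^2$ at this point, and $\lambda>0$ there as well.

At a cusp, the Frobenius solutions give $s=e^{\sigma N}a(t)$. Here $N$ is the logarithm of the unipotent part of the monodromy, $t$ is a root of $e^{2\pi i\sigma}$, and $a$ is holomorphic at $t=0$. The following list shows that $a(0)\neq0$ and gives the largest $m$ with $N^ma(0)\neq0$.
\begin{itemize}
\item At $z=0$ the leading terms of the solutions are $1,\log z,\log^2z,\log^3z$, so $m=4$. The same holds at $\infty$ for $(\frac12,\frac12)$, up to the factor $z^{-1/2}$.
\item At $z=1$ the exponents are $0,1,1,2$. There are three holomorphic solutions, and one of them does not vanish at $1$. A fourth solution is $f\log(1-z)$ plus a holomorphic function, where $f=\int_\nu\Omega$ has a simple zero. So $m=1$. This also shows that $\eta$ exists and that $W_{\ell^*}(1)\neq0$.
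\item At $\infty$, for $\alpha_1<\alpha_2=\frac12$, the leading terms are $z^{-\alpha_1}$, $z^{-1/2}$, $z^{-1/2}\log z$, $z^{\alpha_1-1}$. So $m=1$.
\end{itemize}
It follows that $p=Q(e^{2iyN}a(t),\overline{a(t)})$ differs from the polynomial $P(y)=Q(e^{2iyN}a(0),\overline{a(0)})$ by a term which decays exponentially in $y$, together with its derivatives. By Schmid's theorem \cite[Theorem 6.16]{schmid} the limit is a polarized mixed Hodge structure. The vector $a(0)$ spans its top Hodge piece, so it is primitive and $Q(N^ma(0),\overline{a(0)})\neq0$. Hence $\deg P=m$. By (\ref{curv}), $\lambda\sim m/(4y^2)$. The $\Pi$-invariant metric $\lambda|d\sigma|^2$ is therefore comparable to the Poincar\'e metric.
\end{proof}

\section{Zeros of Wronskians}\label{zeros}
We say that a Lagrangian $v$ is \emph{zero-free} if $v^{(2)}$ vanishes nowhere on $\uhp$. Equivalently, $W_v\neq0$ on all frames along the period map. The following dichotomy is due to Filip \cite{filip}.

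\begin{prop}\label{dich}
Either $v$ is zero-free, or $v^{(2)}$ has exactly one zero and $\|v^{(2)}\|$ is a proper function on $\uhp$.
\end{prop}
\begin{proof}
The zeros are isolated by Lemma \ref{irr}. Let $\uhp^\circ$ be their complement and let $f=\log u_v$. By Proposition \ref{sub} the vector field ${\rm grad}f/|{\rm grad}f|^2$ has length at most $\frac12$ in the complete metric $\lambda|d\sigma|^2$. Along its trajectories $f$ grows with speed one. In finite time a trajectory therefore stays in a compact subset of $\uhp^\circ$. So the flow is complete, and it gives a diffeomorphism
\begin{equation}\label{flow}
\uhp^\circ\cong\R\times\Sigma,\qquad\Sigma=\{f=0\},
\end{equation}
in which $f$ is the first coordinate. Since $\uhp^\circ$ is connected, so is $\Sigma$.

Suppose that $\sigma_0$ is a zero. Take a small disc around it, and a number $c$ larger than the maximum of $f$ on its boundary. The set $\{f\geq c\}$ is connected, meets the disc and avoids its boundary. Hence it lies in the disc. This excludes a second zero, and it shows that $\Sigma\cong\{f=c\}$ is compact. By (\ref{flow}), the set $\{f\geq c'\}\cup\{\sigma_0\}$ is then compact for every $c'$.
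\end{proof}

\section{Convergence, I}\label{conv1}
Let $(w,a)$ be $(\ell,0)$ or $(\ell^*,1)$, and use the coordinate of the cusp $a$. The vector $w$ is fixed by $\Pi_a$, so the zero set of $w^{(2)}$ is invariant under $\sigma\mapsto\sigma+1$. By Proposition \ref{dich}, $w$ is zero-free, and so is every $\gamma w$. For zero-free $v$ consider the positive measure
$$
\mu_v=\Delta u_v\,dx\,dy ,
$$
which does not depend on the coordinate. Both $u_w$ and $\mu_w$ descend to the cylinder $\uhp/\Z$.

\begin{prop}\label{carl}
For every $Y>0$ there is a constant $C$ such that $u_w\leq Cy$ for $0<y\leq Y$, and
\begin{equation}\label{box}
\mu_w\{\sigma\in\uhp:|\sigma-x_0|<r\}\leq Cr\qquad(x_0\in\R,\ 0<r\leq\tfrac14).
\end{equation}
In particular the part $0<y\leq Y$ of the cylinder has finite $\mu_w$-measure.
\end{prop}
\begin{proof}
The flow used in (\ref{flow}) identifies the cylinder with $\R\times\Sigma'$, with first coordinate $\log u_w$. The connected curve $\Sigma'$ has fundamental group $\Z$, so it is a circle. Hence $u_w$ tends to $\infty$ at one end of the cylinder and to $0$ at the other. The function $Q(s,w)$ is single valued near the cusp and has at most logarithmic growth in $e^{2\pi i\sigma}$, so it is bounded. By Proposition \ref{complete}, $u_w\to\infty$ as $y\to\infty$. Therefore $u_w\to0$ uniformly as $y\to0$. The maximum principle for the subharmonic function $u_w-Cy$ gives the first claim.

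Extend $u_w$ by zero to $y\leq0$. The extension is continuous and subharmonic on $\C$, and its distributional Laplacian is at least $\mu_w$. Choose a smooth $\chi\geq0$ which equals $1$ on $|\sigma-x_0|\leq r$, is supported in $|\sigma-x_0|\leq2r$, and satisfies $\Delta\chi=O(r^{-2})$. The left hand side of (\ref{box}) is at most $\int u_w\Delta\chi\,dx\,dy=O(r)$.
\end{proof}

Fix a closed disc $B\subset\uhp$ which is disjoint from its translates under $\Pi\setminus\{1\}$. It contains no elliptic point.

\begin{prop}\label{two}
There is $c>0$ such that
\begin{equation}\label{mass}
\mu_w(\gamma^{-1}B)\geq c\,|\gamma w|^{-2}\qquad\text{for all }\gamma\in\Pi .
\end{equation}
The series $\sum_{\gamma\in\Pi/\Pi_a}|\gamma w|^{-2}$ converges, and $\Pi_a$ is the stabilizer of $w$.
\end{prop}
\begin{proof}
Put $v=\gamma w$. On $B$ the Hodge norms are uniformly equivalent to $|\cdot|$, so $u_v\geq c_1|v|^{-2}$ there. By Lemma \ref{irr}, the quadratic form $v\mapsto\int_B\lambda\|v^{(0)}\|^2dx\,dy$ is positive definite on $U$. Now (\ref{equiv}) and Proposition \ref{sub} give
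$$
\mu_w(\gamma^{-1}B)=\mu_v(B)=2\int_B\lambda\,u_v^2\,\|v^{(0)}\|^2dx\,dy\geq c\,|v|^{-4}|v|^2 .
$$
For $\gamma\in\Pi/\Pi_a$ the discs $\gamma^{-1}B$ embed in the cylinder, their images are disjoint, and their heights are bounded. So the series converges by Proposition \ref{carl}. It follows that $\Pi_a$ has finite index in the stabilizer of $w$. That stabilizer therefore fixes $i\infty$ and equals $\Pi_a$.
\end{proof}

Thus $\Pi/\Pi_a$ is in bijection with the orbit $\Gamma w$. For the quintic and $w=\ell$ it is also in bijection with $\Gamma/\Gamma_0$.

\section{Convergence, II}\label{conv2}
In this section the family is the mirror quintic, and $\sigma$ is the coordinate of the cusp $0$. We use two classical facts on the Hardy space $H^{1/2}$ of the unit disc.
\begin{itemize}
\item (Smirnov, \cite[Theorem 3.2]{duren}.) A holomorphic function with non-negative imaginary part belongs to $H^{1/2}$.
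\item (Carleson, \cite[Theorem 9.3]{duren}.) Let $\mu$ be a finite measure on the unit disc which gives mass $O(r)$ to the discs of radius $r$ centred on the unit circle. Then $\int|g|^{1/2}d\mu<\infty$ for all $g\in H^{1/2}$.
\end{itemize}

\begin{prop}\label{three}
The series $\sum_{\gamma\in\Gamma/\Gamma_0}|\gamma\delta_1|\,|\gamma\ell|^{-3}$ converges.
\end{prop}
\begin{proof}
The quotient $\varphi=W_{\delta_1\wedge\delta_3}/W_\ell$ does not depend on the frame, and it is holomorphic on $\uhp$. Near the cusp, (\ref{per}) gives $\varphi=5\tau+\frac52+\Phi''$. The difference $\tau-\sigma$ is periodic and bounded there, because $q$ and $e^{2\pi i\sigma}$ are both local coordinates at $z=0$.

For $r\in\R$ the vector $v=\delta_1\wedge(\delta_3-r\delta_2)$ is Lagrangian, and $W_v=(\varphi-r)W_\ell$. Along a vertical ray we get $\|v^{(2)}\|^2=|W_v|^2/p=O(y^{-2})$. This function is not proper, so $v$ is zero-free by Proposition \ref{dich}. Hence $\varphi$ takes no real value, and $\Im\varphi>0$ on $\uhp$.

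The function $g=\varphi-5\sigma$ is holomorphic in $e^{2\pi i\sigma}$ on the whole unit disc. On the circle of radius $e^{-2\pi y}$ it satisfies $\Im g>-5y$. The minimum principle, with $y\to0$, gives $\Im g\geq0$. We apply the two facts above to $g$ and to the restriction of $\mu_\ell$ to $y\leq Y$, which is allowed by Proposition \ref{carl}. We obtain, on the cylinder,
\begin{equation}\label{half}
\int_{0<y\leq Y}(\Im\varphi)^{1/2}\,d\mu_\ell<\infty .
\end{equation}

From $\varphi'=\Y$, from $2\pi i\,\theta\tau=\w/\psi_0^2$ and from (\ref{yuk}) we get $2\pi i\,\theta\varphi=5\psi_0^2/((1-z)\w^2)$. By analytic continuation, $\varphi_\gamma=\varphi\circ\gamma^{-1}$ satisfies
$$
2\pi i\,\theta\varphi_\gamma=\frac{5}{1-z}\Bigl(\frac{\int_{\gamma\delta_1}\Omega}{W_{\gamma\ell}(z)}\Bigr)^2 .
$$
Each $\varphi_\gamma$ maps $\uhp$ to $\uhp$. The Schwarz-Pick and Harnack inequalities give $\max_B|\theta\varphi_\gamma|\leq C\min_B\Im\varphi_\gamma$, with $C$ independent of $\gamma$. The periods of $\Omega$ are linearly independent functions, so $\delta\mapsto\max_B|\int_\delta\Omega|$ is a norm on $H$. Also $\max_B|W_{\gamma\ell}|=O(|\gamma\ell|)$. Therefore
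$$
|\gamma\delta_1|\leq C'\,|\gamma\ell|\,\min_{\gamma^{-1}B}(\Im\varphi)^{1/2}.
$$
Combining this with (\ref{mass}) we find
$$
|\gamma\delta_1|\,|\gamma\ell|^{-3}\leq C''\int_{\gamma^{-1}B}(\Im\varphi)^{1/2}d\mu_\ell .
$$
The sum of the right hand sides is finite by (\ref{half}).
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{pf1}
Every plane in $\Lambda$ is represented by a limit $v$ of vectors $\gamma\ell/|\gamma\ell|$. The function $Q(s,v)$ is a locally uniform limit of holomorphic functions without zeros, and it is not identically zero by Lemma \ref{irr}. By Hurwitz's theorem $v$ is zero-free. So the period map takes its values in $D_\Gamma$.

Since $\Lambda$ is compact, on each compact set of frames over $D_\Gamma$ we have $|W_{\gamma\ell}|\geq c|\gamma\ell|$ with $c>0$. There we also have $|\int_{\gamma\delta_1}\omega_1|\leq C|\gamma\delta_1|$. Convergence now follows from Propositions \ref{two} and \ref{three}. The group $\Gamma$ permutes the terms, and
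\begin{equation}\label{hom}
E_{k,j}(a\omega_1,\,b\omega_1+c\omega_2)=a^{j-k}c^{-k}E_{k,j}(\omega_1,\omega_2).
\end{equation}
Thus $E_{k,j}$ is a $\Gamma$-invariant holomorphic section of a homogeneous line bundle over $D_\Gamma$. Finally, $M_1^n\ell=\ell+n\,\delta_4\wedge\delta_2$, so these terms alone prevent the absolute convergence of $E_1$. \qed

\medskip
The same argument proves the convergence of the two series in the first part of Theorem \ref{t5}.

\section{The cusps}\label{cusps}
\begin{lemm}\label{period}
Let $F$ be holomorphic on $y\geq Y>0$ and let $F=O(|\sigma|^M)$ for some integer $M\geq0$. Assume that $\sum_{n\in\Z}|F(\sigma+n)|$ converges locally uniformly. Then $\sum_nF(\sigma+n)$ is a holomorphic function of $e^{2\pi i\sigma}$ which extends to the origin and vanishes there.
\end{lemm}
\begin{proof}
The function $F$ is integrable on the line $y=Y$. For $m\geq0$, the coefficient of $e^{-2\pi im\sigma}$ in the sum is $\int_{y=Y}F(\sigma)e^{2\pi im\sigma}d\sigma$. If we insert the factor $(1-i\varepsilon\sigma)^{-M-2}$ with $\varepsilon>0$, we can close the contour upwards and the integral is zero. This factor has absolute value at most one, so we may let $\varepsilon\to0$.
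\end{proof}

Let $E=\sum_{\gamma\in\Pi/\Pi_a}F_\gamma$ be one of the series in Theorem \ref{t2} or in the first part of Theorem \ref{t5}, evaluated on $(\Omega,2\pi i\,\theta\Omega)$. Let $(w,a)$ be the corresponding pair of \S\ref{conv1}. The sum is $\Pi$-invariant, so it is a holomorphic function of $z\in\C\setminus\{0,1\}$.

\begin{prop}\label{poly}
The function $E$ is a polynomial in $z$ of degree at most one. It equals $1$ at $z=a$ and $0$ at $z=1-a$.
\end{prop}
\begin{proof}
Let $b$ be a cusp. In its coordinate take a half plane $P=\{y\geq Y\}$, with $Y$ so large that $P$ contains no elliptic point and $p$ is bounded below on $P$. If $b=a$, we set aside the term of the trivial coset. That term is holomorphic at $z=a$ with value $1$.

For any other coset, $\gamma^{-1}P$ is a Euclidean disc tangent to the real line in the coordinate of $a$. By Proposition \ref{carl}, $u_w$ is bounded on this disc. Hence $u_{\gamma w}=p/|Q(s,\gamma w)|^2$ is bounded on $P$, and so is $1/Q(s,\gamma w)$. For $b=0,1$ the periods of $\Omega$ are $O(|\sigma|^3)$, and we obtain $F_\gamma=O(|\sigma|^3)$ on $P$. If $b=\infty$ is a cusp, the weight is two and $\alpha_1+\alpha_2\leq1$, and we obtain that $z^{-2}F_\gamma$ is bounded on $P$. The constants are allowed to depend on $\gamma$.

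The group $\Pi_b$ acts freely on these cosets, since $\Pi_b$ and $\gamma\Pi_a\gamma^{-1}$ have different fixed points. We apply Lemma \ref{period} to $F_\gamma$, or to $z^{-2}F_\gamma$ if $b=\infty$. It shows that the sum over each $\Pi_b$-orbit is holomorphic at $b$ and vanishes there. The series of these orbit sums converges uniformly on the circle $y=Y$. By the maximum principle it converges uniformly inside that circle.

We conclude that $E$ is entire, that it has the stated values at $0$ and $1$, and that $E=o(z^2)$ if $\infty$ is a cusp. Suppose that $\infty$ is elliptic. Then $z^{\alpha_1}\Omega$ generates $F^3$ and $z^{\alpha_1+\alpha_2}\Omega\wedge\theta\Omega$ generates $U^2$ at the points over $\infty$. By \S\ref{pf1} the series is bounded near such a point when it is evaluated on a frame which extends across the point. So (\ref{hom}) gives
$$
E=O\bigl(|z|^{k(\alpha_1+\alpha_2)-j\alpha_1}\bigr).
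$$
For the quintic and $(k,j)=(2,0),(3,0),(3,1)$ the exponent is $\frac65,\frac95,\frac85$. For the other two elliptic cases, where $(k,j)=(2,0)$, it is $1$. In all cases $E=o(z^2)$, and Liouville's theorem ends the proof.
\end{proof}

\section{Proof of Theorem \ref{t2}}
Proposition \ref{poly} with $a=0$ gives $E_2=E_3=E_{3,1}=1-z$. By (\ref{hom}), neither $E_2^3/E_3^2$ nor $(E_3/E_{3,1})\,\omega_1$ depends on the frame. On $(\Omega,2\pi i\,\theta\Omega)$ they are $1-z$ and $\Omega$. \qed

\section{Proof of Theorem \ref{t3}}
We have $\omega=\Omega/\psi_0$. We also have $\omega\wedge\omega'=2\pi i\,\Omega\wedge\theta\Omega/\w$, because both sides lie in $U^2$ and pair with $\ell$ to give $1$. Theorem \ref{t2} and (\ref{hom}) yield
$$
G_2=(1-z)\w^2,\qquad G_3=(1-z)\w^3,\qquad G_{3,1}=(1-z)\w^3/\psi_0 .
$$
Equivalently,
\begin{equation}\label{inv}
1-z=G_2^3/G_3^2,\qquad \w=G_3/G_2,\qquad \psi_0=G_3/G_{3,1}.
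\end{equation}
The formula for $\Y$ follows from (\ref{yuk}). By \cite[Theorem 1 and \S12]{m1} we have $t_0=\psi_0/5$, $t_4=zt_0^5$ and $\Y=-(t_4-t_0^5)^2/(625\,t_5^3)$, and the constant term of $t_5$ is $-5^{-5}$. Comparison with (\ref{yuk}) gives $t_5=-5^{-5}(1-z)\psi_0^2\w$. Substituting (\ref{inv}) proves the remaining formulas, and shows that
$$
\C(t_0,t_4,t_5)=\C(z,\psi_0,\w)=\C(G_2,G_3,G_{3,1}).
$$
The system \cite[(1)]{m1}, in which $\dot t=5q\,\frac{dt}{dq}$, shows that $\C(t_0,\ldots,t_6)$ is closed under derivation. It also expresses the other four generators through $t_0,t_4,t_5$ and their derivatives. Indeed, $t_6=t_5\dot t_5$, and $t_5\dot t_4=5t_0^4t_4+t_3t_4/625$ gives $t_3$. The equation for $t_5\dot t_3$ does not contain $t_1$ and is linear in $t_2$, with coefficient $(t_4-t_0^5)/5\neq0$. The equation for $t_5\dot t_2$ is linear in $t_1$, with the same coefficient. \qed

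\section{Proof of Theorem \ref{t4}}
We work near $z=0$ with the frame $(\omega,\omega')$. For $0\neq v\in U$, the function $W_v$ is a polynomial in $\tau$ whose coefficients are convergent series in $q$, and $W_v(\tau+1,q)=W_{M_0v}(\tau,q)$. Let $m$ be the largest integer with $(M_0-1)^mv\neq0$. Then $(M_0-1)^mv$ is a multiple of $\ell$, and $W_\ell=1$. Taking finite differences, we see that $W_v$ has degree $m$ in $\tau$ and that its leading coefficient is a non-zero constant. The same holds for $\int_\delta\omega$, with $\delta_1$ in the role of $\ell$.

Let $\gamma\notin\Gamma_0$ and let $R_\gamma(\tau,q)$ be the corresponding term of $G_{k,j}$. By the previous paragraph there are $\rho,\varepsilon>0$ and an integer $n$ such that $R_\gamma$ is holomorphic on $|\tau|\geq\rho$, $|q|\leq\varepsilon$, and $|R_\gamma|$ is comparable to $|\tau|^{-n}$ there. The integer translates of this term are indexed by distinct cosets, and $G_{k,j}$ converges absolutely. Hence $n\geq2$. Cauchy's inequality gives
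$$
|R_{\gamma,r}(\tau)|\leq C\varepsilon^{-r}|\tau|^{-2}\qquad(|\tau|\geq\rho).
$$
The sum of the translates is the contribution of the double coset of $\gamma$. For $Y$ large, its coefficient of $q^d$ is
$$
\int_{\Im\tau=Y}R_\gamma(\tau,e^{2\pi i\tau})\,e^{-2\pi id\tau}d\tau
=\sum_{r\geq0}\int_{\Im\tau=Y}R_{\gamma,r}(\tau)\,e^{-2\pi i(d-r)\tau}d\tau .
$$
For $r\geq d$ we close the contour upwards and get zero. For $r<d$ we close it downwards and get $-2\pi i$ times the sum of the residues. The series over the double cosets converges absolutely and uniformly on a fixed small circle $|q|={\rm const}$. So the coefficients of $q^d$ form an absolutely convergent series, whose sum is the coefficient of $q^d$ in $G_{k,j}$. \qed

\medskip
As an illustration, $\gamma=M_1^n$ has $W_{\gamma\ell}=1+n(\kappa+\frac53\tau^3)$ at $q=0$. A rough numerical evaluation, which is not used in any proof, shows that the double cosets of $M_1^n$, $n\neq0$, and of $(M_1M_0M_1)^{\pm1}$ contribute about $-1150$, $-100$ and $-225$ to the coefficients of $q$ in $G_2$, $G_3$ and $G_{3,1}$. The exact values are $-1105$, $-95$ and $-215$.

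\section{Proof of Theorem \ref{t5}}\label{last}
The first part is \S\ref{pf1} together with Proposition \ref{poly}, applied with $a=0$ and with $a=1$.

For the second part, fix a point of the universal cover. The Hermitian form $i\langle\xi,\bar\xi\rangle$ is indefinite on $F^2$, so it has an isotropic vector $\xi\neq0$. The real and imaginary parts of $\xi$ are independent, since $F^2\cap\overline{F^2}=0$. Their exterior product $v_0$ is Lagrangian. As $\langle\xi,F^2\rangle=0$, the function $W_{v_0}$ vanishes at the chosen point. It is not identically zero, by Lemma \ref{irr}.

By \cite{sv,si} the group $\Gamma$ is a lattice in ${\rm Sp}(4,\R)$. Every orbit of a lattice in the Grassmannian of real Lagrangian planes is dense \cite[Lemma 8.5]{mostow}. So $v_0$ is a limit of real multiples of elements of $\Gamma w$. By Hurwitz's theorem, the functions $W_v$, $v\in\Gamma w$, have zeros arbitrarily close to the chosen point. \qed

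\medskip
A closely related obstruction for lattices is used in \cite{yuzh} to study Lyapunov exponents.

\section{Which other families?}
Theorem \ref{t5} marks the limit of the method. For the seven arithmetic families Griffiths' problem needs a different construction, and we do not have one. On the other hand, the proof of Proposition \ref{two} did not depend on the hypergeometric nature of (\ref{pf}). It used the irreducibility of $U$, the conclusions of Proposition \ref{complete}, and a Lagrangian vector fixed at a unipotent cusp. It would be interesting to know whether the sums of $g\times g$ Wronskians, for the Dwork families of dimension $2g-1\geq5$, can also be evaluated in closed form.

\end{document}
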